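\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}
\renewcommand{\thethm}{\Alph{thm}}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem*{condJ}{Capacitary John Condition (J)}
\newtheorem*{condP}{Packing Condition (P)}
\theoremstyle{definition}
\newtheorem{example}[lemma]{Example}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\T}{\mathcal{T}}
\DeclareMathOperator{\capa}{cap}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}

\title[Improved Fractional Sobolev Spaces]{The Extension Domains for Improved Fractional Sobolev Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
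For all $0<s<1<p<\infty$, we characterize the bounded domains on which the improved fractional Sobolev space consists exactly of the restrictions of functions in $W^{s,p}(\R^n)$. Equivalently, we determine the bounded domains with measure density on which the improved and the full Gagliardo seminorms are comparable. The criterion consists of a capacitary John condition and an $(n-sp)$-dimensional packing condition on poorly connected pairs of Whitney cubes. When $s<1-n/p$, it characterizes comparability among all bounded domains. For simply connected planar domains it reduces to metric conditions, which depend on the sign of $sp-2$.
\end{abstract}

\maketitle

\section{Introduction}
\subsection{Main Results}

Let $\Omega\subset\R^n$, $n\ge2$, be a bounded domain, write $\delta(x)=\dist(x,\partial\Omega)$, and fix $0<s<1<p<\infty$. The Gagliardo seminorm and the improved seminorm of $U:\Omega\to\R$ are given by
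\begin{align*}
[U]^p&:=\int_\Omega\int_\Omega\frac{|U(x)-U(y)|^p}{|x-y|^{n+sp}}\,dy\,dx,\\
\langle U\rangle^p&:=\int_\Omega\int_{B(x,\delta(x)/2)}\frac{|U(x)-U(y)|^p}{|x-y|^{n+sp}}\,dy\,dx.
\end{align*}
The functions in $L^p(\Omega)$ for which they are finite form the spaces $W^{s,p}(\Omega)$ and $\widetilde W^{s,p}(\Omega)$, respectively. Clearly $\langle U\rangle\le[U]$. We are concerned with the domains that support the reverse inequality
\begin{equation}\label{comp}
[U]\le C\langle U\rangle\qquad\text{for all }U\in L^p(\Omega).
\end{equation}

The improved seminorm is the one that appears in fractional Poincar\'e and Korn inequalities on irregular domains \cite{HV,DIV,ADDLO,HLLW} and in interpolation on such domains \cite{DD}. The full seminorm is the one for which extension is understood. By theorems of Jonsson and Wallin \cite{JW} and Zhou \cite{Zhou}, every function in $W^{s,p}(\Omega)$ has an extension to $W^{s,p}(\R^n)$ with comparable norm if and only if $\Omega$ satisfies the measure density condition
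\begin{equation}\label{dens}
|\Omega\cap B(x,r)|\ge cr^n\qquad\text{for all }x\in\overline\Omega,\ 0<r\le1.
\end{equation}
Inequality \eqref{comp} holds on Lipschitz domains by work of Dyda \cite{Dyda}, and on uniform domains by work of Seeger \cite{Seeger} and of Prats and Saksman \cite{PS}. Rutkowski \cite{Rut} showed that on infinite strips, which are not uniform, it holds for some exponents and fails for others. The problem of characterizing geometrically the domains on which the two spaces coincide is recorded as open by Huang, Lahti, Li, and Wang \cite{HLLW}.

We solve this problem for bounded domains satisfying \eqref{dens}, a class which contains all John domains. The answer is phrased in terms of Whitney cubes. Throughout, we set
\[
a:=n-sp,\qquad b:=p(1-s),\qquad \alpha:=\frac{sp-n}{p-1}.
\]
Let $\W$ be the family of maximal closed dyadic cubes $Q\subset\Omega$ with $\dist(Q,\partial\Omega)\ge20\diam Q$. We write $x_Q$ for the center of $Q$, $\ell(Q)$ for its side length, and
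\[
D(Q,P):=\ell(Q)+\ell(P)+|x_Q-x_P|.
\]
Two distinct cubes $Q,P\in\W$ are \emph{neighbors}, $Q\sim P$, if they touch. They are \emph{$K$-near} if $D(Q,P)\le K\min\{\ell(Q),\ell(P)\}$. Near cubes may be separated by a part of $\partial\Omega$. To measure how well they communicate within a set $B$, define for $u:\W\to\R$
\[
\E(u;B):=\sum_{Q\sim P,\ Q\cup P\subset B}\ell(Q)^a|u(Q)-u(P)|^p,
\]
where the sum is over ordered pairs, and let
\[
\capa(Q,P;B):=\inf\{\E(u;B):u(Q)=1,\ u(P)=0\}.
\]
This is the discrete modulus of the family of chains of neighbors that join $Q$ to $P$ in $B$. It depends only on the sizes and the adjacency of the Whitney cubes in $B$.

Our first condition asks that each cube communicate well with a larger one.

\begin{condJ}
There is $\Lambda\ge2$ such that for every $Q\in\W$ which is not of the largest side length, some $Q^+\in\W$ with $\ell(Q^+)>\ell(Q)$ satisfies
\[
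\capa\big(Q,Q^+;B(x_Q,\Lambda\ell(Q))\big)\ge\Lambda^{-1}\ell(Q)^a.
\]
\end{condJ}

The second allows near cubes to communicate poorly, provided that this happens rarely.

\begin{condP}
For every $K$ there is $A\ge2$ such that, for every ball $B$ with center on $\partial\Omega$ and radius $r\le1$,
\[
\sum_{(Q,P)}\ell(Q)^a\le Ar^a,
\]
where the sum is over the $K$-near pairs with $Q\subset B$ and $\capa(Q,P;AB)<A^{-1}\ell(Q)^a$.
\end{condP}

Our main result is that these two conditions are necessary and sufficient.

\begin{thm}\label{main}
Let $\Omega\subset\R^n$ be a bounded domain and $0<s<1<p<\infty$. The following are equivalent.
\begin{itemize}
\item[(i)] $\widetilde W^{s,p}(\Omega)=\{V|_\Omega:V\in W^{s,p}(\R^n)\}$.
\item[(ii)] $\Omega$ satisfies \eqref{dens} and \eqref{comp}.
\item[(iii)] $\Omega$ satisfies \eqref{dens} and $\widetilde W^{s,p}(\Omega)=W^{s,p}(\Omega)$.
\item[(iv)] $\Omega$ satisfies (J) and (P).
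\end{itemize}
\end{thm}

The equivalence of (i) and (iv) describes the bounded extension domains for $\widetilde W^{s,p}$ with no a priori hypothesis. Our second result shows that in a range of exponents no hypothesis is needed for \eqref{comp} either.

\begin{thm}\label{auto}
If $s<1-n/p$, then \eqref{comp} implies \eqref{dens}. In this range, a bounded domain therefore supports \eqref{comp} if and only if it satisfies (J) and (P).
\end{thm}

For simply connected planar domains, the capacities can be eliminated.

\begin{thm}\label{plane}
Let $\Omega\subset\R^2$ be bounded and simply connected. The conditions of Theorem \ref{main} are equivalent to the following.
\begin{itemize}
\item[(i)] If $sp<2$: $\Omega$ is a John domain, and every ball $B$ with center on $\partial\Omega$ and radius $r$ satisfies
\begin{equation}\label{cross}
\iint_{X(B)}\frac{dx\,dy}{|x-y|^{2+sp}}\le Cr^{2-sp}.
\end{equation}
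\item[(ii)] If $sp=2$: $\Omega$ is a quasidisk.
\item[(iii)] If $sp>2$: $d_\alpha(x,y)\le C|x-y|^\alpha$ for all $x,y\in\Omega$.
\end{itemize}
\end{thm}
\noindent
Here $X(B)$ is the set of pairs of points of $\Omega\cap B$ which lie in different components of $\Omega\cap2B$, and $d_\alpha(x,y)$ is the infimum of $\int_\sigma\delta^{\alpha-1}\,|dz|$ over the curves $\sigma$ that join $x$ to $y$ in $\Omega$. A domain is John if there are $c>0$ and $x_0\in\Omega$ such that each point is joined to $x_0$ by a curve $\sigma$, parametrized by arclength, with $\delta(\sigma(t))\ge ct$.

Theorem \ref{plane} parallels the description of the simply connected planar $W^{1,p}$-extension domains, for which see \cite{Jones} when $p=2$, \cite{BK,Shv} when $p>2$, and \cite{KRZ} when $p<2$.

\begin{remark}
We do not treat $p=1$. Nor do we decide when \eqref{comp} holds on a domain that violates \eqref{dens} if $s\ge1-n/p$. Such a domain never satisfies (i) of Theorem \ref{main}.
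\end{remark}

The main difficulty lies in the sufficiency of (J) and (P). On a uniform domain, near cubes are joined by boundedly many cubes of comparable size, so each scale is controlled by the energy at that scale. A lower bound on capacity, in contrast, may be due to chains through arbitrarily small cubes. The same energy is then used at many scales, and the estimates cannot be summed. We remove the contribution of the small scales by averaging $M$ regularizations of the function, with an error of order $M^{1-p}$, and the packing condition lets us absorb what remains. Averaging for a gain of this order is the classical logarithmic cutoff, which was also used by Keith and Zhong \cite{KZ} for the self-improvement of Poincar\'e inequalities.

After the examples below, Section \ref{sec:prelim} reduces \eqref{comp} to an inequality on $\W$. Sections \ref{sec:nec} and \ref{sec:suf} contain the necessity and the sufficiency of (J) and (P). Theorems \ref{main} and \ref{auto} are proved in Section \ref{sec:main}, and Theorem \ref{plane} in Section \ref{sec:plane}.

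\subsection{Examples}

\begin{example}\label{ex:john}
Every John domain satisfies (J). Indeed, the John curve from the center of a small cube $Q$ reaches a larger cube after meeting boundedly many cubes, all of size comparable to $Q$, and \eqref{chain} below applies. The finitely many remaining cubes are handled by enlarging $\Lambda$. If in addition Aikawa's condition \cite{Aikawa}
\[
\int_{\Omega\cap B(x,r)}\delta^{-sp}\le Cr^{n-sp},\qquad x\in\partial\Omega,
\]
holds, then so does (P), even with all near pairs included in the sum.
\end{example}

\begin{example}
The unit disk with the slit $[0,1)\times\{0\}$ removed is a John domain. Up to a null set, the pairs in $X(B)$ lie on opposite sides of the horizontal axis. The integral in \eqref{cross} is thus at most $Cr\int_0^rt^{-sp}\,dt$, and it is comparable to this for small balls centered at $(1/2,0)$. The conditions in (ii) and (iii) of Theorem \ref{plane} fail across the slit. Hence \eqref{comp} holds if and only if $sp<1$.
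\end{example}

\begin{example}
From an open triangle, remove a closed triangle which shares the vertex $0$ with it and otherwise lies in its interior. The result is a simply connected John domain, which near $0$ consists of two sectors. A pair in $X(B)$ either satisfies $|x-y|\ge cr$, or lies in different sectors and satisfies $|x-y|\ge c(|x|+|y|)$. So \eqref{cross} holds for every $sp<2$, while the conditions in (ii) and (iii) fail at $0$. Hence \eqref{comp} holds if and only if $sp<2$.
\end{example}

\section{Preliminaries}\label{sec:prelim}

Constants $c,C$ may depend on $n,s,p,\Omega$, and on $K$ once it has been fixed. They never depend on the function, cube, or ball under consideration. Subscripts such as in $C_N$ indicate dependence on a further parameter. Note that $a+p=n+b$ and $\alpha=-a/(p-1)<1$.

By maximality,
\begin{equation}\label{whit}
20\diam Q\le\delta(x)\le42\diam Q\qquad\text{for }x\in Q\in\W.
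\end{equation}
Consequently, the side lengths of neighbors differ by a factor of at most $2$, each cube has boundedly many neighbors, and the distance between two disjoint cubes is at least half of the larger side length. Any two cubes are joined by a chain of neighbors, because $\Omega$ is connected. We write $\W_j$ for the cubes of side length $2^{-j}$ and $\E(u):=\E(u;\R^n)$.

The capacity increases with $B$, and in its definition one may assume $0\le u\le1$. It vanishes unless $Q$ and $P$ are joined by a chain of cubes contained in $B$. For every $u$,
\begin{equation}\label{capineq}
\capa(Q,P;B)\,|u(Q)-u(P)|^p\le\E(u;B).
\end{equation}
If a family $\Gamma$ of cubes contained in $B$ includes a chain from $Q$ to $P$, then H\"older's inequality along this chain gives
\begin{equation}\label{chain}
\capa(Q,P;B)\ge\Big(\sum_{S\in\Gamma}\ell(S)^\alpha\Big)^{1-p}.
\end{equation}
Only finitely many cubes have side length at least $t>0$, and so
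\begin{equation}\label{large}
|u(Q)-u(P)|^p\le C_t\,\E(u)\qquad\text{if }\ell(Q),\ell(P)\ge t.
\end{equation}

We first discretize \eqref{comp}. Define
\[
\G(u):=\sum_{Q,P\in\W}\frac{|Q||P|}{D(Q,P)^{n+sp}}|u(Q)-u(P)|^p.
\]

\begin{lemma}\label{discrete}
Inequality \eqref{comp} is equivalent to each of the inequalities
\begin{align}
[U]^p&\le C\int_\Omega|\nabla U|^p\delta^b&&\text{for all locally Lipschitz }U:\Omega\to\R,\label{grad}\\
\G(u)&\le C\E(u)&&\text{for all }u:\W\to\R.\label{disc}
\end{align}
\end{lemma}

\begin{proof}
Assume \eqref{comp}. By truncation, it holds for all measurable $U$. If $|h|<\delta(x)/2$ and $0\le t\le1$, then $|h|<\delta(x+th)$. Integrating the gradient along segments, we obtain
\[
\langle U\rangle^p\le\int_\Omega|\nabla U(z)|^p\int_{|h|<\delta(z)}|h|^{b-n}\,dh\,dz=C\int_\Omega|\nabla U|^p\delta^b,
\]
which gives \eqref{grad}.

Assume \eqref{grad}. Let $\{\psi_Q\}$ be a smooth partition of unity on $\Omega$, with $\psi_Q$ supported in $\frac98Q$ and $|\nabla\psi_Q|\le C/\ell(Q)$, and put $U=\sum_Qu(Q)\psi_Q$. Since $U=u(Q)$ on $\frac12Q$, we have $\G(u)\le C[U]^p$. On $Q$ we have $|\nabla U|\le C\ell(Q)^{-1}\sum_{P\sim Q}|u(P)-u(Q)|$, so that $\int|\nabla U|^p\delta^b\le C\E(u)$. This gives \eqref{disc}.

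Assume \eqref{disc}, and let $u(Q)$ be the mean of $U$ over $Q$. If $x\in Q$ and $y\in P$, where $P=Q$ or $P\sim Q$, then $|x-y|\le3\diam Q<\delta(x)/2$. Such pairs of points contribute at most $\langle U\rangle^p$ to $[U]^p$, and Jensen's inequality yields
\[
\E(u)+\sum_Q\ell(Q)^{-sp}\int_Q|U-u(Q)|^p\le C\langle U\rangle^p.
\]
For the other pairs, $|x-y|\ge cD(Q,P)$. By the triangle inequality, they contribute at most $C\G(u)+C\sum_Q\ell(Q)^{-sp}\int_Q|U-u(Q)|^p$. This gives \eqref{comp}.
\end{proof}

\begin{remark}
The same proof, with finer Whitney cubes, applies when $\delta(x)/2$ is replaced by $\tau\delta(x)$, $0<\tau<1$. Since \eqref{grad} does not involve $\tau$, the validity of \eqref{comp} does not depend on this choice.
\end{remark}

For a ball $B=B(x,r)$, define the cutoff
\[
\varphi_B(Q):=\min\{1,(3-2|x_Q-x|/r)_+\},
\]
which equals $1$ when $x_Q\in B$.

\begin{lemma}\label{cutoff}
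Suppose $\delta(x)\le r$. If $\varphi_B(Q)>0$, then $Q$ and its neighbors are contained in $2B$. For $0\le u\le1$,
\[
\E(\varphi_Bu)\le C\E(u;2B)+Cr^{-p}\sum_{Q\subset2B}\ell(Q)^{n+b}u(Q)^p\le C\E(u;2B)+Cr^a.
\]
\end{lemma}

\begin{proof}
If $\varphi_B(Q)>0$, then $|x_Q-x|<3r/2$, and $\diam Q\le r/8$ by \eqref{whit}. Thus $Q$ and its neighbors lie within distance $5r/16$ of $x_Q$. The first inequality now follows from the product rule, since $|\varphi_B(Q)-\varphi_B(P)|\le C\ell(Q)/r$ for $P\sim Q$. The second follows from $b>0$ and $\sum_{Q\subset2B}\ell(Q)^n\le Cr^n$.
\end{proof}

Condition (J) persists when $\Lambda$ is increased. Whenever it holds, we assume that $\Lambda=2^\lambda\ge50\sqrt n$ with $\lambda\in\mathbb N$, and we fix a choice of the cubes $Q^+$. We also fix $k_0$ such that $3\Lambda2^{-k_0}\le1$ and $2^{-k_0}$ does not exceed the largest side length in $\W$. For $k\ge k_0$, let $T_kQ$ be the first of the cubes $Q,Q^+,Q^{++},\dots$ with side length at least $2^{-k}$.

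\begin{lemma}\label{ascent}
Suppose (J) holds, $k\ge k_0$, and $\ell(Q)\le2^{-k}$. Then
\[
2^{-k}\le\ell(T_kQ)\le\Lambda2^{-k},\qquad|x_{T_kQ}-x_Q|\le\Lambda2^{-k},
\]
and every $u$ satisfies
\[
|u(Q)-u(T_kQ)|\le C\,\E\big(u;B(x_Q,\Lambda2^{-k})\big)^{1/p}\sum_{j:\ \ell(Q)\le2^{-j}<2^{-k}}2^{ja/p}.
\]
Moreover, $\Omega$ satisfies \eqref{dens}.
\end{lemma}

\begin{proof}
The cubes $S$ that precede $T_kQ$ in the sequence have distinct side lengths, all at most $2^{-k-1}$. For each of them $S^+\subset B(x_S,\Lambda\ell(S))$, because the capacity in (J) is positive. The radii of these balls add up to less than $\Lambda2^{-k}$, so all of them lie in $B(x_Q,\Lambda2^{-k})$. This gives the bounds on $T_kQ$, and the estimate for $u$ follows by applying \eqref{capineq} at each step.

For \eqref{dens}, it is enough to consider a point $x$ of some $Q\in\W$. Take the least $k\ge k_0$ with $2\Lambda2^{-k}\le r$. If $\ell(Q)\ge2^{-k}$, then $Q\cap B(x,r)$ contains a cube of side length $2^{-k}$. Otherwise $T_kQ\subset B(x,r)$.
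\end{proof}

\section{Necessity of the Capacitary John and Packing Conditions}\label{sec:nec}

In this section, we assume \eqref{dens} and \eqref{disc}. We begin by finding large cubes at every location and scale.

\begin{lemma}\label{cork}
There is $C_1$ such that, for all sufficiently small $\ell>0$ and all $S\in\W$ with $\ell(S)\le\ell$, the ball $B(x_S,C_1\ell)$ contains a cube $P\in\W$ with $\ell(P)>\ell$.
\end{lemma}

\begin{proof}
Let $B=B(x,r)$, where $x\in\Omega$ and $\delta(x)\le r\le\min\{1,\diam\Omega/10\}$. By connectedness, there is $y\in\Omega$ with $|y-x|=3r$. By \eqref{whit}, $\varphi_B=1$ on the cubes that meet $B(x,r/2)$, and $\varphi_B=0$ on those that meet $B(y,r/2)$. Hence \eqref{dens}, \eqref{disc}, and Lemma \ref{cutoff} give
\[
cr^a\le\G(\varphi_B)\le C\E(\varphi_B)\le Cr^{n-p}\max_{P\subset2B}\ell(P)^b.
\]
Thus $2B$ contains a cube of side length at least $cr$. Take $x=x_S$ and let $r$ be a large fixed multiple of $\ell$.
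\end{proof}

\begin{proposition}\label{necJ}
The domain $\Omega$ satisfies (J).
\end{proposition}

\begin{proof}
Finitely many cubes can be accommodated by enlarging $\Lambda$, so we may assume that $\ell=\ell(Q)$ is small. We shall choose $H\ge\max\{C_1,42\sqrt n\}$, $L\in\mathbb N$, and $\eta>0$, in this order and independently of $Q$. Put $B_i=B(x_Q,2^iH\ell)$. It suffices to derive a contradiction from the assumption that
\[
\capa(Q,P;B_L)<\eta\ell^a\qquad\text{for all }P\subset B_L\text{ with }\ell(P)>\ell.
\]

For each such $P$, choose $0\le u_P\le1$ with $u_P(Q)=1$, $u_P(P)=0$, and $\E(u_P;B_L)<\eta\ell^a$. The function $u=\min_Pu_P$ equals $1$ at $Q$ and vanishes on all cubes in $B_L$ that are larger than $Q$. Moreover,
\[
\E(u;B_L)\le\sum_P\E(u_P;B_L)\le C(2^LH)^n\eta\ell^a.
\]
Set $m_i=\sum_{S\subset B_i}|S|u(S)^p$, so that $\ell^n\le m_i\le|B_i|$.

Let $0\le i<L$. If $S\subset B_i$ and $u(S)>0$, then $\ell(S)\le\ell$. Lemma \ref{cork} provides $P\subset B_{i+1}$ with $\ell(P)>\ell$ and $D(S,P)\le C\ell$, and we have $u(P)=0$. Keeping only these pairs $(S,P)$, we see that $\G(\varphi_{B_i}u)\ge c\ell^{-sp}m_i$. Now \eqref{disc} and Lemma \ref{cutoff} yield
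\[
m_i\le C_2(2^LH)^n\eta\,\ell^n+C_2H^{-p}m_{i+1},
\]
where $C_2$ is independent of $H$, $L$, and $\eta$.

Choose $H$ with $C_2H^{-p}\le2^{-n-2}$, then $L$ with $2^L>|B(0,H)|$, and then $\eta$ with $C_2(2^LH)^n\eta\le1/2$. As $\ell^n\le m_i$, we obtain $m_{i+1}\ge2^{n+1}m_i$. Therefore $m_L\ge2^{(n+1)L}\ell^n>|B_L|$, a contradiction.
\end{proof}

\begin{proposition}\label{necP}
The domain $\Omega$ satisfies (P).
\end{proposition}

\begin{proof}
Fix $K$. Restricting the sum in $\G$, we deduce from \eqref{disc} that
\begin{equation}\label{near}
\sum_{(Q,P)\ K\text{-near}}\ell(Q)^a|v(Q)-v(P)|^p\le C\E(v)\qquad\text{for all }v.
\end{equation}
Let $B$ have center on $\partial\Omega$ and radius $r\le1$. Call a $K$-near pair \emph{bad} if $Q\subset B$ and $\capa(Q,P;4B)<\eta\ell(Q)^a$. We show that, for a small fixed $\eta$, the sum of $\ell(Q)^a$ over the bad pairs is at most $Cr^a$. Then (P) holds with $A=\max\{4,\eta^{-1},C\}$.

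For any fixed $\varepsilon>0$, there are boundedly many bad pairs with $\ell(Q)\ge\varepsilon r$, and they contribute at most $C_\varepsilon r^a$. We may therefore restrict attention to $\ell(Q)<\varepsilon r$.

\emph{Case $a>0$.} Let $k\ge k_0$ be least with $2\Lambda2^{-k}\le r$, and fix $\varepsilon$, independent of $r$, such that $K\varepsilon r\le2^{-k}$. For the pairs under consideration, $x_Q,x_P\in2B$, and Lemma \ref{ascent} gives
\begin{equation}\label{up}
|u(Q)-u(T_kQ)|+|u(P)-u(T_kP)|\le C_3\big(\ell(Q)^{-a}\E(u;4B)\big)^{1/p}.
\end{equation}
Choose $\eta$ with $C_3\eta^{1/p}\le1/4$. The pair $(T_kQ,T_kP)$ takes boundedly many values. It thus suffices to estimate the sum over an arbitrary finite family of bad pairs on which it has a fixed value $(T,T')$.

Let $(Q_0,P_0)$ be a member of this family with $\ell(Q_0)$ minimal. Choose $0\le u\le1$ with $u(Q_0)=1$, $u(P_0)=0$, and $\E(u;4B)<\eta\ell(Q_0)^a$. For this $u$, the right-hand side of \eqref{up} is at most $1/4$ for every pair in the family. The pair $(Q_0,P_0)$ gives $u(T)-u(T')\ge3/4$, and it follows that $u(Q)-u(P)\ge1/2$ throughout the family. By \eqref{near} with $v=\varphi_{2B}u$ and Lemma \ref{cutoff}, the sum over the family is at most $C\E(u;4B)+Cr^a\le Cr^a$.

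\emph{Case $a\le0$.} Let $(Q,P)$ be $K$-near and $\ell=\ell(Q)$. With $H=\max\{K,42\sqrt n\}$, put
\[
B_i=B(x_Q,2^iH\ell),\qquad\varphi=\frac1M\sum_{i=1}^M\varphi_{B_i}.
\]
If $\varphi_{B_i}$ differs on two neighbors, then both lie in $B_{i+1}$, where $\varphi_{B_j}=1$ for $j>i$. So at most one of the cutoffs differs on any two neighbors, and Lemma \ref{cutoff} and $a\le0$ give
\[
\E(\varphi)=M^{-p}\sum_{i=1}^M\E(\varphi_{B_i})\le CM^{1-p}\ell^a.
\]
If $0\le u\le1$, $u(Q)=1$, and $u(P)=0$, then by \eqref{near},
\[
\ell^a\le C\E(\varphi u)\le C\E(u;B_{M+1})+CM^{1-p}\ell^a.
\]
Fixing $M$ large, we obtain $\capa(Q,P;B_{M+1})\ge\eta\ell^a$ for a fixed $\eta>0$. If $Q\subset B$ and $\ell<\varepsilon r$ with $\varepsilon$ small, then $B_{M+1}\subset4B$, and the pair is not bad.
\end{proof}

\section{Sufficiency of the Capacitary John and Packing Conditions}\label{sec:suf}

In this section, we assume (J) and (P) and prove \eqref{disc}. We use (P) only for $K=12\Lambda$, and ``near'' refers to this value. Put $\mu=\lambda+4$, so that $K\le2^\mu$. Define the seminorms
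\begin{align*}
e_j(u)&:=\Big(2^{-ja}\sum_{Q\in\W_j}\ \sum_{P\sim Q}|u(Q)-u(P)|^p\Big)^{1/p},\\
f_j(u)&:=\Big(2^{-ja}\sum_{Q\in\W_j}\ \sum_{P\text{ near }Q}|u(Q)-u(P)|^p\Big)^{1/p},
\end{align*}
and $t_k(u):=\big(\sum_{j=k-\lambda}^kf_j(u)^p\big)^{1/p}$. Note that $\E(u)=\sum_je_j(u)^p$.

Let $\T_k=\W_{k-\lambda}\cup\dots\cup\W_k$. For a dyadic cube $R\subset\R^n$ of side length $2^{-k}$, let $\omega_R(u)$ be the oscillation of $u$ over the cubes $T\in\T_k$ with $|x_T-x_R|\le5\Lambda2^{-k}$, or zero if there are none. Any two of these cubes are near, and each occurs for boundedly many $R$. Hence
\begin{equation}\label{osc}
2^{-ka}\sum_{\ell(R)=2^{-k}}\omega_R(u)^p\le Ct_k(u)^p.
\end{equation}

The packing condition enters through the next lemma. Its point is that the constant $C_0$ does not grow with the number of scales on the left-hand side.

\begin{lemma}\label{block}
There are $C_0\ge1$ and $\nu\in\mathbb N$ such that, for all $N\in\mathbb N$, all $k\ge k_0$, and all $u$,
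\[
\sum_{j=k+\mu}^{k+\mu+N-1}f_j(u)^p\le C_0t_k(u)^p+C_N\sum_{j\ge k-\nu}e_j(u)^p.
\]
\end{lemma}

\begin{proof}
We group the near pairs $(Q,P)$ on the left according to the dyadic cube $R\supset Q$ of side length $2^{-k}$. Each group has at most $C_N$ pairs. If the group of $R$ is not empty, then by \eqref{whit} there is $\xi\in\partial\Omega$ within distance $\Lambda2^{-k}$ of every point of $R$. Set $B_R=B(\xi,3\Lambda2^{-k})$.

If a pair in the group has $\capa(Q,P;AB_R)\ge A^{-1}\ell(Q)^a$, then by \eqref{capineq} it contributes at most $A\,\E(u;AB_R)$. For the other pairs we pass through $T_kQ$ and $T_kP$. Since $D(Q,P)\le2^{-k}$, Lemma \ref{ascent} applies to $Q$ and $P$, and the balls appearing in it lie in $B_R$. Both $T_kQ$ and $T_kP$ are among the cubes that define $\omega_R(u)$. Consequently,
\[
\ell(Q)^a|u(Q)-u(P)|^p\le C\ell(Q)^a\omega_R(u)^p+C_N\E(u;B_R).
\]
By (P), the sum of $\ell(Q)^a$ over these pairs is at most $C2^{-ka}$, independently of $N$. The whole group therefore contributes at most
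\[
C2^{-ka}\omega_R(u)^p+C_N\E(u;AB_R).
\]
The balls $AB_R$ have bounded overlap, and they contain only cubes of side length at most $2^{\nu-k}$ if $2^\nu\ge6A\Lambda$. Summing over $R$ and using \eqref{osc} completes the proof.
\end{proof}

The last sum in Lemma \ref{block} involves all small scales. To truncate it, we use a regularization of Whitney type.

\begin{lemma}\label{smooth}
For $k\ge k_0$ and $u:\W\to\R$, there is $S_ku:\W\to\R$ which agrees with $u$ on the cubes of side length at least $2^{-k}$ and satisfies
\[
e_j(S_ku)=e_j(u)\quad(j<k),\qquad e_j(S_ku)\le C2^{-(1-s)(j-k)}t_k(u)\quad(j\ge k).
\]
\end{lemma}

\begin{proof}
For $T\in\T_k$, put $\theta_T(x)=(2-2^k|x-x_T|/\Lambda)_+$. For $\ell(Q)<2^{-k}$, define
\[
S_ku(Q)=\frac{\sum_{T\in\T_k}\theta_T(x_Q)u(T)}{\sum_{T\in\T_k}\theta_T(x_Q)}.
\]
The sums have boundedly many nonzero terms, and the denominator is at least $1$ because of the term $T=T_kQ$. For $j<k$, the seminorm $e_j$ involves only cubes on which $S_ku=u$.

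Let $j\ge k$, $Q\in\W_j$, and $P\sim Q$, and let $R\supset Q$ be dyadic with side length $2^{-k}$. Both $S_ku(Q)$ and $S_ku(P)$ are convex combinations of values that enter $\omega_R(u)$. If $j\ge k+2$, both are given by the displayed formula, and their coefficients differ by at most $C2^{k-j}$. In every case,
\[
|S_ku(Q)-S_ku(P)|\le C2^{k-j}\omega_R(u).
\]
As $R$ contains at most $2^{n(j-k)}$ cubes of $\W_j$, we conclude from \eqref{osc} that
\[
e_j(S_ku)^p\le C2^{-ja}2^{(n-p)(j-k)}\sum_R\omega_R(u)^p\le C2^{-b(j-k)}t_k(u)^p.\qedhere
\]
\end{proof}

We can now sum over the scales.

\begin{proposition}\label{sum}
Every $u:\W\to\R$ satisfies $\sum_jf_j(u)^p\le C\E(u)$.
\end{proposition}

\begin{proof}
We may assume that $\E(u)<\infty$. We abbreviate $e_j(u),f_j(u),t_k(u)$ to $e_j,f_j,t_k$, and put $\Sigma_L=\sum_{j\le L}f_j^p$. By \eqref{large},
\begin{equation}\label{initial}
\Sigma_L\le C_L\E(u)\qquad\text{for every }L.
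\end{equation}

\emph{Step 1: the sequence $(f_j)$ is bounded.} Apply Lemma \ref{block} with $N=(\lambda+1)N'$, where $N'\ge2C_0$ is an integer. Its left-hand side is a sum of $N'$ terms of the form $t_{k'}^p$ with $k<k'<k+\mu+N$. One of them satisfies
\[
t_{k'}^p\le\tfrac12t_k^p+C\E(u).
\]
By iteration we find $k_0<k_1<\cdots$, with gaps less than $\mu+N$, along which $t_{k_i}$ is bounded. Lemma \ref{block} at each $k_i$, with $\mu+N$ in place of $N$, together with \eqref{initial}, shows that $\sup_jf_j<\infty$.

\emph{Step 2: truncation of the small scales.} Let now $N,M\in\mathbb N$ be arbitrary. For $k\ge k_0$, put $h=k+2\mu+N$ and
\[
w=\frac1M\sum_{m=h+1}^{h+M}S_mu.
\]
Then $w=u$ on the cubes of side length at least $2^{-h}$. Hence $f_j(w)=f_j$ for $j<k+\mu+N$, and in particular $t_k(w)=t_k$. By Lemma \ref{smooth},
\[
e_j(w)\le e_j\mathbf 1_{\{j<h+M\}}+\frac CM\sum_{h<m\le\min\{j,h+M\}}2^{-(1-s)(j-m)}t_m.
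\]
We apply Lemma \ref{block} to $w$, and estimate the $\ell^p$ norm of the last term by Young's convolution inequality. This gives
\begin{equation}\label{local}
\sum_{j=k+\mu}^{k+\mu+N-1}f_j^p\le C_0t_k^p+C_N\sum_{j=k-\nu}^{h+M}e_j^p+\frac{C_N}{M^p}\sum_{m=h+1}^{h+M}t_m^p,
\end{equation}
where $C_N$ does not depend on $M$.

\emph{Step 3: absorption.} Sum \eqref{local} over $k_0\le k\le L$. On the left, each $j$ with $k_0+\mu+N\le j\le L$ occurs $N$ times, and the smaller $j$ are covered by \eqref{initial}. In the last sum, each $m$ occurs at most $M$ times. With $H=2\mu+N+M$, we obtain
\[
N\Sigma_L\le(\lambda+1)\big(C_0+C_NM^{1-p}\big)\Sigma_{L+H}+C_{N,M}\E(u).
\]
Fix $N\ge4(\lambda+1)C_0$. Since $p>1$, we can then fix $M$ with $C_NM^{1-p}\le C_0$. Thus
\begin{equation}\label{absorb}
\Sigma_L\le\tfrac12\Sigma_{L+H}+C\E(u)\qquad\text{for all }L\ge k_0.
\end{equation}
As $\Sigma_{L+H}\le\Sigma_L+H\sup_jf_j^p$, Step 1 and \eqref{absorb} show that $\Sigma_L$ is bounded in $L$. We may therefore let $L\to\infty$ in \eqref{absorb} and absorb the first term on the right.
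\end{proof}

It remains to pass from near pairs to all pairs.

\begin{proposition}\label{suff}
The domain $\Omega$ supports \eqref{disc}.
\end{proposition}

\begin{proof}
For $x$ in the interior of $Q\in\W$ and $k\ge k_0$, put $U(x)=u(Q)$ and $U_k(x)=u(T_kQ)$. Then $U_k(x)=U(x)$ for large $k$. If $T_kQ\ne T_{k+1}Q$, then $S=T_{k+1}Q$ belongs to $\W_{k+1}$, and $T_kQ=S^+$ is near $S$. By Lemma \ref{ascent}, the cubes $Q$ that lead to a given $S$ have total volume at most $C2^{-kn}$. Hence
\[
2^{ks}\|U_{k+1}-U_k\|_{L^p(\Omega)}\le Cf_{k+1}(u).
\]
By telescoping, Young's inequality, and Proposition \ref{sum},
\begin{equation}\label{approx}
\sum_{k\ge k_0}2^{ksp}\|U-U_k\|_{L^p(\Omega)}^p\le C\E(u).
\end{equation}

For the pairs with $2^{-k-1}<D(Q,P)\le2^{-k}$, $k\ge k_0$, we insert $u(T_kQ)$ and $u(T_kP)$. These two values differ by at most $\omega_R(u)$, where $R\supset Q$ is dyadic with side length $2^{-k}$. The contribution of these pairs to $\G(u)$ is thus at most
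\[
C2^{ksp}\|U-U_k\|_{L^p(\Omega)}^p+C2^{-ka}\sum_{\ell(R)=2^{-k}}\omega_R(u)^p.
\]
The sum over $k$ is at most $C\E(u)$ by \eqref{approx}, \eqref{osc}, and Proposition \ref{sum}. For the pairs with $D(Q,P)>2^{-k_0}$, we insert $u(T_{k_0}Q)$ and $u(T_{k_0}P)$ and use \eqref{approx} and \eqref{large}.
\end{proof}

\section{Extension Domains and Measure Density}\label{sec:main}

\begin{proof}[Proof of Theorem \ref{main}]
Lemma \ref{discrete} and Propositions \ref{necJ} and \ref{necP} show that (ii) implies (iv). The converse follows from Lemma \ref{ascent}, Proposition \ref{suff}, and Lemma \ref{discrete}. Clearly (ii) implies (iii), and (iii) implies (i) by the extension theorem quoted with \eqref{dens}.

Assume (i). By Fatou's lemma, $\widetilde W^{s,p}(\Omega)$ is complete under the norm $\|U\|_{L^p(\Omega)}+\langle U\rangle$. The open mapping theorem, applied to the restriction operator, shows that each $U\in\widetilde W^{s,p}(\Omega)$ has an extension $V$ with
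\begin{equation}\label{ext}
\|V\|_{W^{s,p}(\R^n)}\le C\big(\|U\|_{L^p(\Omega)}+\langle U\rangle\big).
\end{equation}
In particular $\Omega$ is a $W^{s,p}$-extension domain, and \eqref{dens} holds by \cite{Zhou}.

We claim that $\|U\|_{L^p(\Omega)}\le C\langle U\rangle$ when $U$ has mean zero. Otherwise there are $U_i$ with mean zero, $\|U_i\|_{L^p(\Omega)}=1$, and $\langle U_i\rangle\to0$. By \eqref{ext} and the compactness of the restriction $W^{s,p}(\R^n)\to L^p(\Omega)$, a subsequence converges in $L^p(\Omega)$. Its limit $U$ has mean zero, norm one, and $\langle U\rangle=0$. This is impossible, since $\Omega$ is connected and so $U$ is constant. The claim and \eqref{ext} give \eqref{comp}, and (ii) follows.
\end{proof}

The next proof adapts the volume halving argument of Haj{\l}asz, Koskela, and Tuominen \cite{HKT}.

\begin{proof}[Proof of Theorem \ref{auto}]
The hypothesis on $s$ says that $b>n$. It suffices to prove \eqref{dens} for $x\in\partial\Omega$ and $r<\diam\Omega/3$. As $\Omega$ is connected, $m(t)=|\Omega\cap B(x,t)|$ is continuous and strictly increasing on $[0,r]$. Put $\theta=m(r)/r^n$, and define radii $r_i$, $i\in\mathbb Z$, by
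\[
m(r_i)=2^{i-1}m(r)\quad(i\le0),\qquad m(r_i)=(1-2^{-i-1})m(r)\quad(i\ge0).
\]
Let $\delta_i$ be the supremum of $\delta(y)$ over $y\in\Omega$ with $r_i\le|y-x|\le r_{i+1}$. We apply \eqref{grad} to the radial function that equals $1$ on $B(x,r_i)$, vanishes outside $B(x,r_{i+1})$, and is affine in the radius in between. This gives
\[
\frac{m(r_i)\big(m(r)-m(r_{i+1})\big)}{r^{n+sp}}\le C\,\frac{m(r_{i+1})-m(r_i)}{(r_{i+1}-r_i)^p}\,\delta_i^b.
\]
One factor in the numerator on the left equals $m(r_{i+1})-m(r_i)$, and the other is at least $m(r)/2$. Hence
\begin{equation}\label{step}
(r_{i+1}-r_i)^p\le Cr^{sp}\theta^{-1}\delta_i^b.
\end{equation}

Suppose $r_i\le r/2$, and let $y$ be as in the definition of $\delta_i$. Then $\delta(y)\le|y-x|\le r$. The ball $B(y,\delta(y))\subset\Omega$ therefore contains a ball of radius $\delta(y)/8$ which lies in $B(x,r_{i+1})$ if $i<0$, and in $B(x,r)\setminus B(x,r_i)$ if $i\ge0$. In both cases $\delta_i^n\le C2^{-|i|}\theta r^n$. From \eqref{step} we conclude that
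\[
\frac r2\le\sum_{i:\ r_i\le r/2}(r_{i+1}-r_i)\le Cr\,\theta^{(b-n)/(np)}.
\]
Since $b>n$, this gives $\theta\ge c$. The last assertion of the theorem follows from Theorem \ref{main}.
\end{proof}

\section{Simply Connected Planar Domains}\label{sec:plane}

In this section $\Omega\subset\R^2$ is bounded and simply connected. We use the following known facts.
\begin{itemize}
\item[(F1)] Let $\gamma$ be a quasihyperbolic geodesic, that is, a minimizing curve for $d_0$, and let $\sigma\subset\Omega$ be a curve with the same endpoints. Then $\operatorname{length}\gamma\le C\operatorname{length}\sigma$, and $\sigma$ meets $B(z,C\delta(z))$ for every $z\in\gamma$. These are the Gehring--Hayman and ball separation properties \cite{BHK,BB}.
\item[(F2)] If $\Omega$ is John and $x,y$ are joined in $\Omega$ by a curve of diameter $d$, then their hyperbolic geodesic has diameter at most $Cd$, and its points $z$ satisfy $\min\{|z-x|,|z-y|\}\le C\delta(z)$. See \cite[Theorem 4.20]{Pom} and \cite[Theorem 4.1]{GHM}.
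\item[(F3)] The domain $\Omega$ is a quasidisk if and only if it is uniform, and this holds if and only if
\[
d_0(x,y)\le C\log\Big(2+\frac{|x-y|}{\min\{\delta(x),\delta(y)\}}\Big)\qquad\text{for all }x,y\in\Omega.
\]
Such a domain is John. See \cite{MS,GO}.
\end{itemize}

We also need an elementary observation. The center of any Whitney square other than $S$ has distance at least $\ell(S)/4$ from $S$. Therefore:
\begin{itemize}
\item[(F4)] If a curve joins the centers of two distinct Whitney squares and meets $S\in\W$, then its part within distance $\ell(S)/4$ of $S$ has length at least $\ell(S)/4$.
\end{itemize}

For distinct $Q,P\in\W$, fix a quasihyperbolic geodesic from $x_Q$ to $x_P$, and let $\Gamma(Q,P)$ be the family of squares that it meets. The next lemma shows that \eqref{chain} is sharp for this family. Its test function is of the kind used by Buckley and Koskela \cite{BK}.

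\begin{lemma}\label{geod}
Let $L=\sum_{S\in\Gamma(Q,P)}\ell(S)^\alpha$. Then $\capa(Q,P;\R^2)\le CL^{1-p}$.
\end{lemma}

\begin{proof}
For $S\in\Gamma(Q,P)$, put $B_S=B(x_S,H\ell(S))$. By (F1), we can fix $H$ so that every curve $\sigma\subset\Omega$ from $x_P$ to $x_Q$ meets $\frac12B_S$. Then $\sigma$ has length at least $c\ell(S)$ inside $B_S$. This is clear if $\sigma$ leaves $B_S$, and otherwise it follows from the length bound in (F1) together with (F4).

Set $\rho=\sum_{S\in\Gamma(Q,P)}\ell(S)^{\alpha-1}\mathbf 1_{B_S}$. For $T\in\W$, let $u(T)$ be the infimum of $\int_\sigma\rho\,|dz|$ over the curves in $\Omega$ from $x_P$ to $x_T$. Then $u(P)=0$ and $u(Q)\ge cL$.

Let $T\sim T'$. If the segment $[x_T,x_{T'}]\subset\Omega$ meets $B_S$, then \eqref{whit} shows that $\ell(T)\le C\ell(S)$, and so $T\subset C_4B_S$ for a fixed $C_4$. Thus
\[
|u(T)-u(T')|\le C\ell(T)\sum_{S:\ T\subset C_4B_S}\ell(S)^{\alpha-1}.
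\]
This finite sum contains boundedly many squares of each size, so it is comparable to its largest term. It follows that
\[
\E(u)\le C\sum_S\ell(S)^{(\alpha-1)p}\sum_{T\subset C_4B_S}\ell(T)^{2+b}\le C\sum_S\ell(S)^{\alpha p+a}=CL,
\]
since $\alpha p+a=\alpha$. The function $u/u(Q)$ gives the desired bound.
\end{proof}

\begin{proof}[Proof of Theorem \ref{plane}]
\emph{Necessity.} Assume the conditions of Theorem \ref{main}. By \eqref{near}, a $K$-near pair has $\capa(Q,P;\R^2)\ge c\ell(Q)^a$. Lemma \ref{geod} then gives
\begin{equation}\label{short}
\sum_{S\in\Gamma(Q,P)}\ell(S)^\alpha\le C\ell(Q)^\alpha.
\end{equation}

Suppose $sp\ge2$, so that $\alpha\ge0$. Joining the centers along a chain in $\Gamma(Q,P)$, we obtain $d_\alpha(x_Q,x_P)\le C\ell(Q)^\alpha$ for near pairs. Now let $x\in Q$ and $y\in P$, where $Q,P\in\W$ are arbitrary. If $|x-y|\le\max\{\delta(x),\delta(y)\}/2$, the segment gives $d_\alpha(x,y)\le C|x-y|^\alpha$. Otherwise $D(Q,P)$ is comparable to $|x-y|$. Take the largest $k\ge k_0$ with $D(Q,P)\le2^{-k}$, or $k=k_0$ if there is none, and pass through the centers of
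\[
Q,\ Q^+,\ \dots,\ T_kQ,\ T_kP,\ \dots,\ P^+,\ P.
\]
Consecutive squares are equal or $K$-near for a fixed $K$. Summing, we obtain $d_\alpha(x,y)\le C|x-y|^\alpha$ if $\alpha>0$, and the inequality in (F3) if $\alpha=0$.

Suppose $sp<2$, so that $\alpha<0$. By \eqref{short}, all squares in $\Gamma(Q,Q^+)$ have side length at least $c\ell(Q)$. By (J), some curve joins $x_Q$ to $x_{Q^+}$ in $\Omega\cap B(x_Q,\Lambda\ell(Q))$. Hence, by (F1), a point $z$ of the geodesic with $|z-x_Q|=H\ell(Q)$ has $\delta(z)\ge c(H-\Lambda)\ell(Q)$. For a large fixed $H$, such a point lies in a square larger than $Q$. The geodesic therefore reaches a larger square before it leaves $\overline B(x_Q,H\ell(Q))$, and until then it meets boundedly many squares. Thus every square that is not of the largest size is joined to a larger one by a chain of bounded length. Concatenating these chains produces John curves.

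To prove \eqref{cross}, take a $2/r$-Lipschitz function $\psi$ with $\psi=1$ on $B$ and $\psi=0$ outside $\frac32B$. Let $U=\psi\sum_V\epsilon_V\mathbf 1_V$, where $V$ runs over the components of $\Omega\cap2B$ and the $\epsilon_V$ are independent random signs. Then $U$ is locally Lipschitz in $\Omega$, and \eqref{grad} gives $[U]^p\le Cr^a$. For $(x,y)\in X(B)$, the expectation of $|U(x)-U(y)|^p$ is $2^{p-1}$. This proves \eqref{cross}.

\emph{Sufficiency.} We verify (J) and (P). Fix $K$, let $(Q,P)$ be $K$-near, and write $\ell=\ell(Q)$.

Suppose $sp<2$ and the conditions in (i) hold. Then (J) holds by Example \ref{ex:john}. Let $B$ be as in (P) and $Q\subset B$. Discarding boundedly many pairs, for which $\ell$ is comparable to $r$, we may assume that $P\subset2B$. If $Q$ and $P$ lie in the same component of $\Omega\cap4B$, consider the hyperbolic geodesic from $x_Q$ to $x_P$. By (F2), the squares that it meets lie in $CB$, have side length at least $c\ell$, and include boundedly many of each size. Since $\alpha<0$, \eqref{chain} gives $\capa(Q,P;CB)\ge c\ell^a$. For large $A$, the sum in (P) thus involves only pairs with $Q\times P\subset X(2B)$, apart from those discarded. These satisfy
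\[
\ell^a\le C\iint_{Q\times P}\frac{dx\,dy}{|x-y|^{2+sp}},
\]
and (P) follows from \eqref{cross}.

Suppose $sp\ge2$ and the condition in (ii) or (iii) holds. Then $x_Q$ and $x_P$ are joined by a curve $\sigma$ with $\int_\sigma\delta^{\alpha-1}\,|dz|\le C\ell^\alpha$. At arclength $t$ we have $\delta\le C\ell+t$. Since $0\le\alpha<1$, this forces the length of $\sigma$ to be at most $C\ell$. The neighborhoods in (F4) have bounded overlap, so the squares $S$ that meet $\sigma$ satisfy $\sum_S\ell(S)^\alpha\le C\ell^\alpha$. By \eqref{chain},
\begin{equation}\label{linked}
\capa\big(Q,P;B(x_Q,C\ell)\big)\ge c\ell^a.
\end{equation}
For large $A$, the sum in (P) is therefore empty.

If $sp=2$, then (J) follows from (F3) and Example \ref{ex:john}. If $sp>2$, let $Q$ be small and choose $y\in\Omega$ with $|y-x_Q|=H\ell$. If no square larger than $Q$ meets $B(x_Q,H\ell)$, then
\[
cH\ell^\alpha\le d_\alpha(x_Q,y)\le CH^\alpha\ell^\alpha,
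\]
which is false for a large fixed $H$. Hence $Q$ is $K$-near to a larger square, with $K$ independent of $Q$, and \eqref{linked} gives (J). This completes the proof of Theorem \ref{plane}.
\end{proof}

\end{document}
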